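\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Robust Two-Line Classification using Convex Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glazenburg, van der Horst, Peters, Speckmann, and Staals showed how to separate $n$ red and $n$ blue points in the plane by a halfplane, strip, wedge, or double wedge with the fewest outliers. We give short proofs of all their running time bounds. For wedges and double wedges, every algorithm lists some convex chains in the dual plane and passes them to one static sweep. This removes the need for dynamic convex hulls, spanning trees with low stabbing number, and dynamic linear programming with violations. Four of the bounds improve. In particular, a wedge with no red outliers and the fewest blue outliers can be found in $O(n^2\log^2 n)$ expected time, instead of $O(n^{5/2}\log n)$.
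\end{abstract}

\section{Introduction}

Consider a set $R$ of red points and a set $B$ of blue points in the plane, each of size at most $n$. We look for a closed region $W$, bounded by one or two lines, that covers the blue points and avoids the red ones as well as possible. A red point in the interior of $W$ is a \emph{red outlier}, and a blue point outside $W$ is a \emph{blue outlier}. Their numbers are $k_R$ and $k_B$, and $k=k_R+k_B$.

One line gives a \emph{halfplane}, and two parallel lines give a \emph{strip}. Two crossing lines form four \emph{wedges}, and two opposite wedges form a \emph{double wedge}. A double wedge is an \emph{hourglass} if it contains a vertical line, and a \emph{bowtie} otherwise. Each shape comes with three problems: minimize $k_R$ subject to $k_B=0$, minimize $k_B$ subject to $k_R=0$, or minimize $k$.

\paragraph{Motivation and related work.}
Two lines give one of the simplest non-linear classifiers, and noisy data makes it necessary to tolerate outliers. Hurtado et al.~\cite{HMRS,HNRS} find a strip, wedge, or double wedge without outliers, if there is one, in $O(n\log n)$ time. Arkin et al.~\cite{Arkin} prove matching lower bounds. For a halfplane, Chan~\cite{Chan} minimizes $k$ in $O((n+k^2)\log n)$ expected time. For a strip, Dobkin and Gunopulos~\cite{DG} do so in $O(n^2\log n)$ time. Seara~\cite{Seara} minimizes $k_R$ in $O(n\log n)$ time for a strip and in $O(n^2)$ time for a wedge.

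Glazenburg et al.~\cite{source} treat the whole family of problems. Their main result is the collection of bounds in the third column of Table~\ref{tab}. In the hardest cases they move one line and maintain the best second line. For wedges with blue outliers this takes a dynamic lower envelope, an amortized analysis of its changes, and batched queries that are answered using spanning trees with low stabbing number. Their output-sensitive bounds rest on a data structure for dynamic linear programming with violations, developed in a separate paper~\cite{GKS}.

Since then, Lee, Chung, and Ahn~\cite{LCA} have reduced the time for strips with blue outliers to $O(n^2)$, and Nuntasombat et al.~\cite{NPF} have studied the problems in three dimensions. We know of no later proofs of the planar bounds for wedges and double wedges.

\begin{table}[tb]
\centering
\caption{Running times; $\ddag$ means expected time. In a bound, $k$ and $k_B$ denote the optimal value, or $2$ if that is larger. The entry for halfplanes and $k$ in~\cite{source} is quoted from Chan~\cite{Chan} and is omitted.}
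\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
region & minimize & Glazenburg et al.~\cite{source} & this paper & \\
\midrule
halfplane & $k_R$ or $k_B$ & $O(n\log n)$ & $O(n\log n)$ & \S\ref{sec:line}\\
\midrule
strip & $k_R$ & $O(n\log n)$ & $O(n\log n)$ & \S\ref{sec:line}\\
 & $k_B$ or $k$ & $O(n^2\log n)$ & $O(n^2\log n)$ & \S\ref{sec:line}\\
\midrule
wedge & $k_R$ & $O(n\log n)$ & $O(n\log n)$ & \S\ref{sub:wr}\\
 & $k_B$ & $O(n^{5/2}\log n)\ \ddag$ & $O(n^2\log^2 n)\ \ddag$ & \S\ref{sub:wb}\\
 & $k_B$ & $O(nk_B^2\log^2 n\log k_B)$ & $O(nk_B^2\log n)$ & \S\ref{sub:wk}\\
 & $k$ & $O(nk^2\log^3 n\log k)$ & $O(nk^2\log n)$ & \S\ref{sub:wk}\\
\midrule
bowtie & $k_R$ & $O(n^2)$ & $O(n^2)$ & \S\ref{sub:dr}\\
 & $k_B$ & $O(n^2\log n)$ & $O(n^2\log n)$ & \S\ref{sub:db}\\
double wedge & $k$ & $O(n^2k\log^3 n\log k)$ & $O(n^2k\log n)$ & \S\ref{sub:dk}\\
\bottomrule
\end{tabular}
\end{table}

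\paragraph{Results.}
We prove the bounds in the fourth column of Table~\ref{tab}, under the same assumptions as~\cite{source}. The idea is to optimize both lines at once. If each line is confined to a convex chain in the dual plane, one sweep finds the best pair in $O(n\log n)$ time, whichever outliers we count. It remains to list chains that contain an optimal pair. The three hardest cases come down to the following observations.

\begin{itemize}
\item Cut a maximal red-free wedge by a line through its apex. The two bounding lines are then tangent to the red points on the two sides of the cut. Inserting the dual lines in random order produces such a cut, and the zone theorem bounds the work.
\item If a wedge misses fewer than $K$ blue points, its lines can be taken from a fixed family of $2K$ chains.
\item For a bowtie the same holds with $8K$ chains, once we know the horizontal position of the apex to within $K$ blue points. There are only $O(n/K)$ such positions.
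\end{itemize}

Several ingredients are borrowed. The sweep generalizes the parameter spaces that Glazenburg et al.\ use for one-sided outliers, and is at heart the classical sweep for the depth of rectangles~\cite{IA}. The chains in Sections~\ref{sec:line}, \ref{sub:wr}, \ref{sub:dr}, and~\ref{sub:db} are also theirs; in those sections we only replace their case distinctions and separate algorithms by shorter arguments. Covering the lowest levels of an arrangement by chains is an idea from Agarwal et al.~\cite{AACS}, used for separation by one line in~\cite{Chan,GKS}. Alegr\'ia et al.~\cite{AOSU} compute a red-free wedge with a given apex from two tangents. Our probabilistic analysis is in the style of Clarkson and Shor~\cite{CS}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:search} describes the sweep. Section~\ref{sec:line} deals with halfplanes and strips, Section~\ref{sec:wedge} with wedges, and Section~\ref{sec:double} with double wedges.

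\section{Preliminaries}
\label{sec:prelim}

As in~\cite{source}, the set $P=R\cup B$ has at least three points, no two with the same $x$-coordinate and no three on a line. We assume that both colors occur. A vertical bounding line contains at most one input point and can be tilted slightly, so we consider only non-vertical bounding lines.

\paragraph{Notation.}
For a point $p$ and a line $u$ we write $p<u$ if $p$ is strictly below $u$, and use $\le$, $>$, and $\ge$ accordingly. The \emph{cost} of a region is $\rho k_R+\beta k_B$, where $(\rho,\beta)$ is $(1,n+1)$, $(n+1,1)$, or $(1,1)$. Every shape admits a region with $k_B=0$ and a region with $k_R=0$. So the optimal cost is at most $n$, and the three weightings express our three problems. An optimal wedge or bowtie contains a blue point, since a thin one with a blue apex can avoid all red points.

We describe a wedge or double wedge by a pair of lines $(u,v)$ and a \emph{pattern}, which says which of the four combinations of above/below $u$ and above/below $v$ are classified as blue. A wedge uses one combination, and a bowtie uses the two mixed ones. A point on a line may count as being on either side of it, and is an outlier only if every choice misclassifies it.

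For crossing lines this agrees with the original definition. It also assigns a cost to parallel or equal lines, and admitting these is harmless. Indeed, a line contains at most two input points, so a small perturbation moves them to any prescribed sides. Perturbing $u$ and $v$ independently gives, in $O(n)$ time, two crossing lines that avoid $P$ and have the same cost.

\paragraph{Duality.}
We identify the line $y=ax+b$ with the point $(a,b)$ of the \emph{dual plane}. The lines through a point $p$ form a dual line $p^*$, and $u$ passes above $p$ exactly when the dual point $u$ lies above $p^*$. Hence the dual segment $\ol{uv}$ meets $p^*$ exactly when $u\le p\le v$ or $v\le p\le u$. No two lines of $P^*$ are parallel, and no three are concurrent.

We write $\A(L)$ for the arrangement of a set $L$ of lines, and take its faces to be closed. Two points lie in a common face if and only if no line of $L$ has them strictly on opposite sides (consider a face that contains their midpoint).

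A \emph{chain} is a convex polygonal curve in the dual plane, closed or unbounded. A \emph{tangent} of a point set $Q$ is a line through a point of $Q$ that has all of $Q$ weakly on one side. The tangents of $Q$ form two chains, the upper and lower envelopes of $Q^*$. We call these the \emph{envelopes of $Q$}.

\paragraph{Tools.}
We use the following standard facts about $m$ lines in general position. Their envelopes can be built in $O(m\log m)$ time, and their arrangement in $O(m)$ time per inserted line~\cite{BCKO}. By the \emph{zone theorem}, the faces that meet one further line have $O(m)$ vertices in total~\cite[Chapter~8]{BCKO}. Finally, the \emph{$K$th level}, the curve that follows the $K$th lowest line, can be built in $O(m\log m+mK)$ time~\cite{ERK}. Only the output-sensitive bounds need this last fact.

\section{Searching a pair of chains}
\label{sec:search}

The \emph{position} of a point relative to a line is one of above, on, and below.

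\begin{lemma}
\label{lem:search}
Let $\gamma$ and $\gamma'$ be chains with $O(m)$ edges, and let $Q$ be a set of at most $m$ points. Suppose that each $p\in Q$ has a cost $c_p(u,v)$ that depends only on its positions relative to $u$ and $v$.
\begin{enumerate}
\item[(a)] A pair $(u,v)\in\gamma\times\gamma'$ minimizing $\sum_p c_p(u,v)$ can be found in $O(m\log m)$ time.
\item[(b)] The time drops to $O(m+s\log m)$ if the intersections with $Q^*$ are given in order along each chain, and all but $s$ of the costs are given in the form $f_p(u)+g_p(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut a closed chain open at any point. By convexity, $p^*$ divides a chain into $O(1)$ intervals, possibly single points, on which the position of $p$ is constant. Find them by binary search and sort all their endpoints. The endpoints and the gaps between them split each chain into $O(m)$ pieces. The total cost is thus a matrix with a row for each piece of $\gamma$ and a column for each piece of $\gamma'$. Every point adds $O(1)$ rectangular blocks of constant value to this matrix.

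We visit the rows in order. The leaves of a fixed balanced binary tree hold the first entry of the current row, followed by the differences of consecutive entries. The entries are then the prefix sums. Each node stores the sum $\sigma$ of its leaves, their least nonempty prefix sum $\mu$, and where $\mu$ is attained. In terms of its two children,
\[
\sigma=\sigma_1+\sigma_2,\qquad \mu=\min\{\mu_1,\ \sigma_1+\mu_2\}.
\]
The root gives the minimum of the row. When a block begins or ends, at most two leaves change, and we repair the tree in $O(\log m)$ time. This proves (a).

In (b) no searching or sorting is needed. The terms $g_p$ are the same in every row, so we put them in the leaves when building the tree, in $O(m)$ time. The terms $f_p$ are constant along a row, so we keep their sum in a counter. Only the other $s$ points cause tree updates.
\end{proof}

To \emph{search} a family $\Gamma$ of chains with $O(n)$ edges each, we apply part (a) to every ordered pair in $\Gamma\times\Gamma$ and every pattern of the desired shape. We take $Q=P$, and charge $\rho$ for a red outlier and $\beta$ for a blue one. In $O(|\Gamma|^2n\log n)$ time this yields the best pair of lines lying on chains of $\Gamma$. All costs are exact, so superfluous chains never affect correctness.

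\section{Separation with a line or a strip}
\label{sec:line}

\paragraph{Halfplanes.}
A halfplane containing $B$ can be shrunk until its line is a tangent of $B$. So we minimize $k_R$ by searching the envelopes of $B$, with costs that ignore $v$. Exchanging the colors handles $k_B$.

\paragraph{Strips with red outliers.}
A thin strip around the line through two blue points contains no other input point. We may therefore assume $|B|\ge3$. Shrink an optimal strip until its lines are the two tangents of $B$ with some slope $a$. As $a$ varies, a red point changes position $O(1)$ times, since its dual line divides each envelope into $O(1)$ intervals. We find these slopes by binary search, sort them, and keep count of the outliers at and between them.

\paragraph{Strips with blue or both outliers.}
The thin strip above shows that an optimal strip contains at least two blue points. Shrink it until its lower line $u$ and its upper line $v$ pass through two different blue points. If $u=v$, this line contains no red point and can be thickened at no cost. In either case the cost is $f(u)+g(v)$, where
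\begin{align*}
f(u)&=\beta\,|\{b\in B: b<u\}|-\rho\,|\{r\in R: r\le u\}|,\\
g(v)&=\beta\,|\{b\in B: b>v\}|+\rho\,|\{r\in R: r<v\}|.
\end{align*}
Sweep $\A(P^*)$ with a vertical line. The leaves of a fixed balanced tree hold the values of $f$ and $g$ at the blue lines, from bottom to top. Each node stores, for its subtree, the minimum of $f$, the minimum of $g$, and the minimum of $f(u)+g(v)$ over leaves $u$ strictly before $v$. These follow from the values at its children in constant time.

A vertex changes at most two leaves when the sweep line reaches it, and again when the sweep line leaves it. We read the root after each of these two stages, treating vertices on a common vertical line together. There are $O(n^2)$ updates, each taking $O(\log n)$ time.

\begin{theorem}
\label{thm:line}
A halfplane minimizing $k_R$ or $k_B$, and a strip minimizing $k_R$, can be found in $O(n\log n)$ time. A strip minimizing $k_B$ or $k$ can be found in $O(n^2\log n)$ time.
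\end{theorem}

\section{Separation with a wedge}
\label{sec:wedge}

\subsection{Wedges with red outliers}
\label{sub:wr}

Take a wedge that contains $B$, and translate each of its lines inwards until it touches $B$. This creates no outliers, and both lines are now tangents of $B$. So it suffices to search the two envelopes of $B$.

\begin{theorem}
A wedge minimizing $k_R$ can be found in $O(n\log n)$ time.
\end{theorem}

\subsection{Wedges with blue outliers}
\label{sub:wb}

Call a wedge \emph{tight} if it has no red outliers, each of its two bounding rays contains a red point, and its apex is generic. Here \emph{generic} means that the apex lies on no line through two input points and on no vertical line through an input point. In particular, each bounding line of a tight wedge is non-vertical and contains exactly one input point.

Perturb an optimal wedge so that its lines avoid $P$ and its apex is generic. Then rotate its rays outwards, one after the other, until each meets a red point or the angle reaches $\pi$. We lose no blue point, and end with a tight wedge or a halfplane. A halfplane is a wedge with $u=v$, and Theorem~\ref{thm:line} finds the best one. So suppose that there is an optimal wedge $W$ that is tight. Let $u$ and $v$ be its lines, and let $r_u$ and $r_v$ be the red points on them.

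For a line $\lambda$ and a set $Q\subseteq P$, consider the red points of $Q$ strictly on one side of $\lambda$, and those strictly on the other side. Let $\Gamma(\lambda,Q)$ consist of the at most four envelopes of these two sets.

\begin{lemma}
\label{lem:cut}
If $\lambda$ passes through the apex and the interior of $W$, and $r_u,r_v\in Q$, then $u$ and $v$ lie on chains of $\Gamma(\lambda,Q)$.
\end{lemma}

\begin{proof}
Let $H$ be the open side of $\lambda$ that contains $r_u$. The line $u$ divides $H$ into two open sectors. One of them lies in the interior of $W$ and so contains no red point. Hence $u$ is a tangent of $Q\cap R\cap H$, touching it in $r_u$. The same argument applies to $v$.
\end{proof}

If $W$ lies above both of its lines, or below both, the vertical line through its apex can serve as $\lambda$. Vertical lines split $R$ in only $O(n)$ ways. Searching $\Gamma(\lambda,P)$ for each of them settles this case in $O(n^2\log n)$ time.

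Otherwise we may name the lines so that $W=\{p: u\le p\le v\}$. Now every line in the open dual segment $\ol{uv}$ can serve as $\lambda$. Since $W$ has a blue point in its interior, some line of $P^*$ crosses this open segment. It would therefore suffice to try one $\lambda$ from every edge of $\A(P^*)$. We do just that, but with sets $Q$ that are small on average.

\paragraph{Searching inside a face.}
Let $\Delta$ be a face in the arrangement of some lines of $P^*$, and let $P_\Delta$ be the set of input points whose dual lines meet $\Delta$. We restrict the search of $\Gamma(\lambda,P_\Delta)$ to pairs $u',v'\in\Delta$ and to the pattern ``above $u'$ and below $v'$''.

For such a pair, $\ol{u'v'}$ lies in $\Delta$. So a point outside $P_\Delta$ is strictly above both lines or strictly below both, and these points together contribute the constant $|B|-|B\cap P_\Delta|$ to the cost. To enforce $u',v'\in\Delta$, note that each line $p^*$ bounding $\Delta$ has $p\in P_\Delta$. We add a penalty of $n+1$ to $c_p$ whenever $u'$ or $v'$ is strictly on the side of $p^*$ away from $\Delta$. Lemma~\ref{lem:search}(a) with $Q=P_\Delta$ now performs this \emph{local search} in $O(|P_\Delta|\log n)$ time. A pair inside $\Delta$ gets its true cost. Any other pair gets a value above $n$, and so cannot be mistaken for an optimum.

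\paragraph{Algorithm.}
Let $p_1,\dots,p_N$ be the points of $P$ in uniformly random order, and let $\A_i$ be the arrangement of $p_1^*,\dots,p_i^*$. We maintain this arrangement together with the lists $P_\Delta$ of its faces. For $i=1,\dots,N$ we do the following.
\begin{enumerate}
\item The other lines of $P^*$ cut $p_i^*$ into $N$ open intervals. Pick a point $\lambda$ in each. It lies in the interior of a face $\Delta$ of $\A_{i-1}$. Search $\Gamma(\lambda,P_\Delta)$ locally in $\Delta$.
\item Insert $p_i^*$. For each face $\Delta$ that it splits, compute the lists of the two parts from $P_\Delta$.
\end{enumerate}
We return the best wedge found, including those from the halfplane case and the vertical case.

\begin{lemma}
For every order of the points, some local search considers the pair $(u,v)$.
\end{lemma}

\begin{proof}
Let $p_i^*$ be the first line that meets the open segment $\ol{uv}$, say in $\lambda_0$. Then $\ol{uv}$ lies in a face $\Delta$ of $\A_{i-1}$, with $\lambda_0$ in its interior. Since $u\in r_u^*$ and $v\in r_v^*$, we have $r_u,r_v\in P_\Delta$. The line $\lambda_0$ passes through the generic apex of $W$, so $p_i$ is its only input point. Hence $\lambda_0$ belongs to one of the $N$ intervals on $p_i^*$. The line $\lambda$ picked from that interval lies in $\Delta$ and splits $P$ exactly as $\lambda_0$ does. Now apply Lemma~\ref{lem:cut} to $\lambda_0$ and $P_\Delta$.
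\end{proof}

Let $S$ be the sum of $|P_\Delta|$ over all $N^2$ local searches. Sorting the intersections on $p_i^*$ and locating the intervals in $\A_{i-1}$ takes $O(n\log n)$ time for each $i$. Splitting a list $P_\Delta$ takes $O(|P_\Delta|\log n)$ time, by intersecting each line with the two convex parts. Every face that is split has just been searched. The total running time is therefore $O((n^2+S)\log n)$.

\begin{lemma}
The expected value of $S$ is $O(n^2\log n)$.
\end{lemma}

\begin{proof}
For distinct indices $i,j,h$, let $T=\{p_1^*,\dots,p_i^*\}\cup\{p_j^*,p_h^*\}$. Let $X_{ijh}=1$ if $p_i^*\cap p_j^*$ is a vertex of a face of $\A(T\setminus\{p_h^*\})$ that meets $p_h^*$, and let $X_{ijh}=0$ otherwise.

Condition on the set $T$, whose size is $t\ge\max\{i,3\}$. Then $(p_i^*,p_j^*,p_h^*)$ is uniformly distributed over the $t(t-1)(t-2)$ ordered triples of distinct lines of $T$. By the zone theorem, each choice of the third line leaves $O(t)$ choices of the first two for which $X_{ijh}=1$. So $\mathbb{E}[X_{ijh}]=O(1/t)=O(1/i)$.

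Now consider a local search in step $i$, in a face $\Delta$. Assign it to an endpoint $w=p_i^*\cap p_j^*$ of its interval. Then $w\in\Delta$, and each pair $(i,j)$ receives at most two searches. Let $p_h\in P_\Delta$ with $h\ne i,j$, and choose $z\in p_h^*\cap\Delta$. No line of $T\setminus\{p_h^*\}$ has $w$ and $z$ strictly on opposite sides: the first $i-1$ lines do not because $w,z\in\Delta$, and $p_i^*$ and $p_j^*$ contain $w$. So $w$ and $z$ lie in a common face of $\A(T\setminus\{p_h^*\})$, which means that $X_{ijh}=1$. The points $p_i$ and $p_j$ add at most two to each search. Thus
\[
\mathbb{E}[S]\;\le\;2N^2+2\sum_{i,j,h}\mathbb{E}[X_{ijh}]
\;=\;O\Bigl(N^2\sum_{i=1}^N\frac1i\Bigr)\;=\;O(n^2\log n).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:wb}
A wedge minimizing $k_B$ can be found in $O(n^2\log^2 n)$ expected time. The answer is always correct.
\end{theorem}

\subsection{Wedges with both outliers}
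\label{sub:wk}

We repeat the argument of Section~\ref{sub:wr} with more chains. The following construction is known~\cite{AACS,Chan}; we include its proof.

\begin{lemma}
\label{lem:cover}
For $Q\subseteq B$ and an integer $K\ge1$, we can compute in $O(n\log n+nK)$ time a family $\Gamma_K(Q)$ of at most $2K$ chains, each with at most $n$ edges, with the following property. If a line contains a point of $Q$, and one of its open sides contains fewer than $K$ points of $Q$, then it lies on a chain of $\Gamma_K(Q)$.
\end{lemma}

\begin{proof}
We may assume $K\le|Q|$. Place tokens on the $K$ lowest lines of $Q^*$ at the far left, and slide them to the right. Whenever the $K$th and the $(K+1)$st lowest lines cross, move the token from the former to the latter. These events can be read off from the $K$th level. A token always moves to a line of smaller slope, so it traces a chain with at most $n$ edges. The tokens always occupy the $K$ lowest lines. Their chains therefore cover every point on a line of $Q^*$ that has fewer than $K$ lines strictly below it. Repeat this with the $K$ highest lines.
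\end{proof}

Suppose that the optimal cost $c$ is less than $K$, and take an optimal wedge. Translate each of its lines inwards until it contains a blue point of the wedge. This creates no outliers. All blue points strictly beyond either line are outliers, so there are fewer than $K$ of them. Both lines thus lie on chains of $\Gamma_K(B)$, and searching this family finds an optimum in $O(nK^2\log n)$ time.

We try $K=1,2,4,\dots$ until a search returns a cost below $K$. This cannot happen while $K\le c$. It does happen, with an optimal answer, at the first $K>c$. That value is at most $2c+1$, and the running times form a geometric series.

\begin{theorem}
A wedge minimizing $k$ can be found in $O(nk^2\log n)$ time, and a wedge minimizing $k_B$ in $O(nk_B^2\log n)$ time.
\end{theorem}

\section{Separation with a double wedge}
\label{sec:double}

Exchanging the colors and passing to the complementary double wedge turns an hourglass into a bowtie with the same outliers. So we need only consider bowties. For the bowtie of $u$ and $v$, a blue point $b$ is an outlier when $b^*$ misses $\ol{uv}$, and a red point $r$ is an outlier when $r^*$ has $u$ and $v$ strictly on opposite sides. Let $b_1,\dots,b_m$ be the blue points from left to right.

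\begin{lemma}
\label{lem:bowtie}
There are an optimal pair $(u,v)$ and an index $0\le i\le m$ such that each of $u$ and $v$ contains a blue point, and every $b_j$ that is not an outlier satisfies
\[
v\le b_j\le u\quad\text{if } j\le i,\qquad\qquad u\le b_j\le v\quad\text{if } j>i.
\]
\end{lemma}

\begin{proof}
Take an optimal bowtie, with $u$ the upper line to the left of the apex, and let $i$ count the blue points left of the apex. The bowtie contains a blue point. So we can move $u$, and then $v$, inwards along $\ol{uv}$ until it first lies on a blue line. This creates no outliers. Both lines still pass through the apex, with $u$ weakly above $v$ to its left and weakly below $v$ to its right.
\end{proof}

\subsection{Bowties with red outliers}
\label{sub:dr}

Here the inequalities of Lemma~\ref{lem:bowtie} hold for all blue points. For a fixed $i$, they say that $u$ and $v$ lie in two particular unbounded faces of $\A(B^*)$. The lemma places them on the boundaries of these faces, which we take as our two chains. No pair on these chains has a blue outlier, so we apply Lemma~\ref{lem:search} with $Q=R$. For $i=0$ and $i=m$ we use part (a).

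For $0<i<m$ we use part (b). We build $\A(P^*)$ once, in $O(n^2)$ time. Walking along the two chains then lists their intersections with $R^*$ in order, in $O(n)$ time. For every pair $(u,v)$ on the chains, $u$ is weakly above $v$ at $b_i$ and weakly below $v$ at $b_{i+1}$. So either $u$ is strictly above $v$ everywhere left of $b_i$, or $u=v$ is the line through $b_i$ and $b_{i+1}$, which contains no red point. In both cases a red point $r$ left of $b_i$ has cost
\[
[\,r<u\,]-[\,r\le v\,],
\]
where brackets denote indicators. This has the form required in part (b). Red points right of $b_{i+1}$ are symmetric. If $s_i$ red points lie between $b_i$ and $b_{i+1}$ in $x$-order, we spend $O(n+s_i\log n)$ time, and $\sum_i s_i\le n$.

\begin{theorem}
A bowtie minimizing $k_R$ can be found in $O(n^2)$ time.
\end{theorem}

\subsection{Bowties with blue outliers}
\label{sub:db}

Let $Z$ be a rectangle with all vertices of $\A(P^*)$ in its interior. It meets every open edge and open face of this arrangement, so we may assume $u,v\in Z$. There are no red outliers exactly when $u$ and $v$ lie in a common face $F$ of $\A(R^*)$. Extending $\ol{uv}$ loses no blue line, so we may assume that both endpoints lie on the boundary of $F\cap Z$.

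For each $F$ we apply Lemma~\ref{lem:search}(a) with this boundary as both chains. We let $Q$ consist of the blue points whose lines meet $F\cap Z$; the other blue points are outliers for every such pair. All chains and sets $Q$ can be read off from $\A(P^*)$ clipped to $Z$, and their total size is $O(n^2)$.

\begin{theorem}
A bowtie minimizing $k_B$ can be found in $O(n^2\log n)$ time. Hence a double wedge minimizing $k_R$ or $k_B$ can be found in the same time.
\end{theorem}

\subsection{Double wedges with both outliers}
\label{sub:dk}

Suppose that an optimal bowtie has fewer than $K$ outliers, and take $u$, $v$, and $i$ from Lemma~\ref{lem:bowtie}. Round $i$ down to a multiple $j$ of $K$, and put $B'=\{b_1,\dots,b_j\}$ and $B''=B\setminus B'$. The blue outliers and the points $b_{j+1},\dots,b_i$ are fewer than $2K$ points altogether. Apart from these, $B'$ lies weakly below $u$ and $B''$ lies weakly above $u$. As $u$ contains a point of $B'$ or of $B''$, Lemma~\ref{lem:cover} places it on one of the at most $8K$ chains of
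\[
\Gamma_{2K}(B')\cup\Gamma_{2K}(B'').
\]
The same holds for $v$, with above and below exchanged.

We search this family for each of the at most $n/K+1$ possible values of $j$. We double $K$ as in Section~\ref{sub:wk}, so $K\le 2n+1$ throughout, and one round takes
\[
O\bigl((n/K+1)\cdot K^2\cdot n\log n\bigr)=O(n^2K\log n)
\]
time. To optimize over all double wedges, each round tries both bowties and hourglasses.

\begin{theorem}
A bowtie, an hourglass, or an arbitrary double wedge minimizing $k$ can be found in $O(n^2k\log n)$ time.
\end{theorem}

\section{Concluding Remarks}

We have proved every entry in the fourth column of Table~\ref{tab}, and with them the bounds of Glazenburg et al.~\cite{source}. All results for wedges and double wedges come from Lemma~\ref{lem:search} and a suitable choice of chains, and only Theorem~\ref{thm:wb} uses randomization.

We leave two questions open. Can a wedge minimizing $k_B$ be found in $O(n^2)$ time, as is possible for a strip~\cite{LCA}? And when $k$ is linear in $n$, can the resulting $O(n^3\log n)$ bounds for wedges and double wedges be made subcubic?

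\end{document}
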